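\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Higgs}{\mathrm{Higgs}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\title{Wobbly bundles and the degree of the restricted Hitchin map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hitchin map of a curve of genus $g\geq 2$ restricts, on the Higgs fields of a fixed stable bundle $E$, to a map $h_E$ between vector spaces of equal dimension. We prove that $\deg h_E=2^{g+1}\sum_{i\leq g+s-3}\binom{2g-4}{i}$ for a general rank-$2$ bundle with Segre invariant $s$, where $1\leq s\leq g-2$. This settles a problem of Nollau in rank $2$. In any rank we prove that along a wobbly divisor coming from a very stable component of the nilpotent cone the degree drops by twice the multiplicity of that component.
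\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ denotes the canonical bundle of a smooth projective curve $X$ over $\CC$, whose genus $g$ is at least $2$. We write $\M_X(r,d)$ for the moduli space of stable bundles of rank $r\geq2$ and degree $d$, and $\Higgs_X(r,d)$ for that of semi-stable Higgs bundles. For $E\in\M_X(r,d)$ the Hitchin map $h$ restricts to a map
$$h_E: V_E=H^0(X,\End(E)\otimes K)\longrightarrow H=\bigoplus_{i=1}^rH^0(X,K^i)$$
between spaces of dimension $n=r^2(g-1)+1$. Its degree, that is, the cardinality of a general fiber, counts the line bundles on a general spectral curve whose direct image is $E$.

A stable bundle is called \emph{wobbly} if it carries a non-zero nilpotent Higgs field, and \emph{very stable} otherwise. The wobbly bundles form a proper closed subset of $\M_X(r,d)$ \cite{L}. For very stable $E$ the map $h_E$ is finite \cite[Corollary 1.2]{PPN}, so by B\'ezout's theorem (see also \cite[Remark 5.4]{BNR}) all its fibers have length
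$$N=\prod_{i=2}^r i^{(2i-1)(g-1)}.$$

In rank $2$ the wobbly locus is the union of strata $S_s$, with $1\leq s\leq 2g-2$ and $s\equiv d \bmod 2$. Here $S_s$ consists of the stable bundles having a line subbundle $L$ with $d-2\deg L=s$ and $\Hom(E/L,L\otimes K)\neq0$. The second condition is automatic for $s\leq g-2$. Pal and Pauly \cite{PP} showed that the components of the wobbly locus come from the strata with $s\geq g-2$, and are divisors. For a general bundle in one of these strata Nollau \cite[Theorem C]{N} proved that
\begin{equation}\label{nollau}
\deg h_E=2^{3g-3}-2^{2g-1-s}.
\end{equation}
He raised the problem of finding the degree on the remaining strata, and for wobbly bundles of higher rank. (In \cite{N} the stratum $S_s$ is denoted $\mathcal W^0_k$, where $d\in\{0,1\}$ and $s=2k-2+d$.)

Our main result solves the first part of this problem, on every curve.

\begin{theorem}\label{main}
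Let $1\leq s\leq g-2$. Every $E\in S_s$ satisfies
$$\deg h_E\leq 2^{g+1}\sum_{i=0}^{g+s-3}\binom{2g-4}{i}.$$
For general $E\in S_s$ equality holds, and the fiber of $h_E$ over any integral spectral curve is finite.
\end{theorem}

For $s=g-2$ this agrees with \eqref{nollau}. The first new case is $g=4$, $s=1$, where the degree is $352$ while $N=512$.

For higher rank we need a notion due to Hausel and Hitchin \cite{HH}. The group $\CC^*$ acts on $\Higgs_X(r,d)$ by scaling the Higgs field. A stable fixed point $\Ff$ is \emph{very stable} if $\Ff$ is the only nilpotent Higgs bundle $z$ with $\lim_{\lambda\to0}\lambda\cdot z=\Ff$.

\begin{theorem}\label{higher}
Let $W\subset\M_X(r,d)$ be an irreducible divisor of wobbly bundles and let $E\in W$ be general. The nilpotent Higgs fields on $E$ form a line $\CC\phi$. If the Higgs bundle $\Ff=\lim_{\lambda\to\infty}(E,\lambda\phi)$ is very stable, then
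$$\deg h_E=N-2m,$$
where $m$ is the multiplicity of the component of $h^{-1}(0)$ containing $(E,\phi)$.
\end{theorem}

Let us indicate how the proofs go. The map $h_E$ is not proper, because it contracts the nilpotent Higgs fields. When $s<g-2$ these form a space of dimension $g-1-s>1$. We avoid blowing up this space. We let $E$ degenerate to $L\oplus E/L$ and divide the resulting family of Higgs fields by a $\CC^*$-action. The quotient is a vector bundle over a projective space. It is birational to the space of trace-free Higgs fields on $E$, and the Hitchin map on it is proper, so the degree is given by a Segre class. For Theorem \ref{higher} we move $E$ off $W$ and count the solutions which escape to infinity on the way back, using the weights of $\CC^*$ at $\Ff$.

Theorem \ref{higher} is explicit when $\phi^{r-1}\neq0$. In that case the quotients $L_i=\ker\phi^i/\ker\phi^{i-1}$ are line bundles, and we let $B_i$ be the divisor of the map $L_{i+1}\to L_i\otimes K$ induced by $\phi$.

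\begin{corollary}\label{cor}
Let $W$, $E$ and $\phi$ be as in Theorem \ref{higher}, with no assumption on $\Ff$. If $\phi^{r-1}\neq0$ and $B_1+\dots+B_{r-1}$ is reduced, then
$$\deg h_E=N-2\prod_{i=1}^{r-1}\binom ri^{\deg B_i}.$$
For $r\geq3$ such a divisor $W$ exists in $\M_X(r,1-g)$ whenever $g-1$ is divisible by all integers $j$ with $3\leq j\leq r-1$.
\end{corollary}

For $r=2$ we recover \eqref{nollau}. For $r=3$ we obtain on every curve a wobbly divisor along which the degree is $2^{3g-3}3^{5g-5}-2\cdot3^{2g-2}$. Our answer in higher rank is only partial: it covers neither the divisors for which $\Ff$ fails to be very stable nor the strata of larger codimension.

\section{Preliminaries}

We collect here two genericity statements and two local lemmas. The first statement is a form of Laumon's theorem that the nilpotent cone is isotropic \cite{L}.

\begin{lemma}\label{conormal}
Let $\Ee$ be a family of vector bundles on $X$ over a smooth irreducible variety $S$. For general $x\in S$, every nilpotent Higgs field on $\Ee_x$ annihilates, under Serre duality, the image of the Kodaira--Spencer map $T_xS\to H^1(\End(\Ee_x))$.
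\end{lemma}

\begin{proof}
After shrinking $S$, the spaces of Higgs fields form a vector bundle over $S$, and every irreducible component $Z$ of the locus of nilpotent fields dominates $S$. The assertion is a closed condition on $Z$, and $Z\to S$ is generically smooth. So it suffices to prove it for the tautological nilpotent field $\Phi$ on the pull-back of $\Ee$ to a smooth dense open subset of $Z$. If this subset is small enough, the sheaves $\ker\Phi^i$ are subbundles. The Kodaira--Spencer map then factors through $H^1(\mathfrak p)$, where $\mathfrak p$ is the bundle of endomorphisms preserving this filtration. Since $\Phi$ lowers the filtration, $\mathrm{tr}(\Phi u)=0$ for every local section $u$ of $\mathfrak p$.
\end{proof}

Part (a) of the next proposition was proved in \cite[Theorem B]{N} by a different method.

\begin{proposition}\label{generic}
Let $1\leq s\leq g-2$, let $A\in\Pic^{-s}(X)$ be general and let
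$$0\longrightarrow A\longrightarrow E\longrightarrow\Oo_X\longrightarrow0$$
be the extension given by a general class $e\in H^1(A)$. Then:
\begin{enumerate}
\item[(a)] every nilpotent Higgs field on $E$ vanishes on $A$;
\item[(b)] if $a\in H^0(K)$, $b\in H^0(AK)$ and $c\in H^0(A^{-1}K)$ satisfy $a^2+bc=0$, then $a=0$;
\item[(c)] $H^1(AK)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The pairs $(A,e)$ form a vector bundle $S$ over $\Pic^{-s}(X)$, which carries a family of extensions. This family realizes all deformations of the surjection $E\to\Oo_X$, so its Kodaira--Spencer map has the same image as $H^1(E^*\otimes A)\to H^1(\End(E))$. The Serre dual of the latter map is the restriction of Higgs fields to $A$. Hence (a) follows from Lemma \ref{conormal}.

If $a^2+bc=0$ with $a\neq0$, then $b\neq0$ and $\mathrm{div}(b)\leq2\,\mathrm{div}(a)$. A canonical divisor leaves finitely many choices for $\mathrm{div}(b)$, so $AK$ lies in a subset of the Picard variety of dimension at most $g-1$. This proves (b). Finally $h^1(AK)=h^0(A^{-1})=0$, since $A^{-1}$ is general of degree less than $g$.
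\end{proof}

The argument for the following lemma goes back to Bradlow, Garc\'ia-Prada and Gothen \cite{BGG}.

\begin{lemma}\label{weight}
Let $\Ff=(F,\Phi)$ be a stable fixed point with $\Phi\neq0$. Then the weight $-1$ occurs in the tangent space of $\Higgs_X(r,d)$ at $\Ff$.
\end{lemma}

\begin{proof}
By \cite{S} there is a grading $\End(F)=\bigoplus_k U_k$ with $\Phi\in H^0(U_1\otimes K)$, and the Higgs bundle $(\End(F),\mathrm{ad}\,\Phi)$ is semi-stable of degree $0$. The tangent vectors of weight $-1$ form the first hypercohomology group of
$$\mathrm{ad}\,\Phi:U_1\longrightarrow U_2\otimes K.$$
Let $\rho$ be the generic rank of this map, $P$ its kernel, and $R\subset U_{-2}=U_2^*$ the annihilator of its image. Both $P$ and $R$ are killed by $\mathrm{ad}\,\Phi$, so they have degree $\leq0$. The injection $U_1/P\to R^\perp\otimes K$ of rank-$\rho$ bundles gives
$$\deg U_1-\deg U_2\leq\deg P+\deg R+\rho(2g-2)\leq\rho(2g-2).$$
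Therefore the hypercohomology group has dimension at least
$$\chi(U_2\otimes K)-\chi(U_1)\geq(g-1)(\mathrm{rk}\,U_1+\mathrm{rk}\,U_2-2\rho).$$
This is positive, because $\rho\leq\mathrm{rk}\,U_2$, and $\rho<\mathrm{rk}\,U_1$ as $\Phi$ commutes with itself.
\end{proof}

For the last lemma we give positive integral weights $\nu_i$ to the coordinates $p_i$ of one copy of $\CC^n$, and $d_j$ to the coordinates $a_j$ of another. A dot denotes the corresponding $\CC^*$-actions.

\begin{lemma}\label{count}
Let $f:(\CC^n,0)\to(\CC^n,0)$ and $w:(\CC^n,0)\to(\CC,0)$ be holomorphic germs. Suppose that, up to terms of higher weight, $f_j$ equals a polynomial $f_j^+$ of weight $d_j$ and $w$ equals a non-zero polynomial $w_2$ of weight $2$. Suppose that $f^+$ vanishes only at $0$, and put $m=\deg f^+$. Then for general $a$ there is a neighborhood of the origin in $\CC^n\times\CC$ in which, for all small $t\neq0$, the system
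$$f(p)=\varepsilon\cdot a,\qquad w(p)=t$$
has exactly $2m$ solutions $(p,\varepsilon)$. They are simple and have $\varepsilon\neq0$.
\end{lemma}

\begin{proof}
The map $f^+$ is finite. So for general $a$ its fiber consists of $m$ simple points $u_1,\dots,u_m$, none of which is a zero of $w_2$. Put $\|p\|=\max|p_i|^{1/\nu_i}$ and $\|a\|=\max|a_j|^{1/d_j}$. As $f^+$ has no zero on the compact set $\|p\|=1$, there is a constant $\kappa>0$ with $\|f(p)\|\geq\kappa\|p\|$ for small $p$. Hence a small solution of the system has $\varepsilon\neq0$ and $p=\varepsilon\cdot u$ with $\|u\|\leq\|a\|/\kappa$.

In the variables $(u,\varepsilon)$ the first equation is holomorphic and reads $f^+(u)+O(\varepsilon)=a$. By the implicit function theorem its solutions form $m$ disjoint smooth discs $u=u_k+O(\varepsilon)$. On the $k$-th disc $w=\varepsilon^2(w_2(u_k)+O(\varepsilon))$, and this function takes each small non-zero value at exactly two points, with non-zero derivative.
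\end{proof}

\section{Proof of Theorem \ref{main}}

Tensoring by a line bundle does not affect $h_E$, so a general $E\in S_s$ may be taken to be as in Proposition \ref{generic}. Splitting off the trace changes neither the degree nor the fibers. We therefore study the map
$$-\det:V=H^0(\End_0(E)\otimes K)\longrightarrow H^0(K^2).$$
A quadratic differential defines an integral spectral curve if and only if it is not the square of an element of $H^0(K)$.

We represent the extension class by a $(0,1)$-form with values in $A$, again denoted by $e$. For $t\in\CC$ let $E_t$ be the smooth bundle $A\oplus\Oo_X$ with the holomorphic structure $\bar\partial+\left(\begin{smallmatrix}0&te\\0&0\end{smallmatrix}\right)$. Thus $E_1=E$ and $E_0$ is split. If $a,b,c$ are smooth sections of $K$, $AK$, $A^{-1}K$, then $\phi=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$ is a Higgs field on $E_t$ if and only if
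\begin{equation}\label{dbar}
\bar\partial c=0,\qquad\bar\partial a=-t\,ec,\qquad\bar\partial b=2t\,ea.
\end{equation}
We introduce the vector spaces
$$C=\{c\in H^0(A^{-1}K)\mid[ec]=0\in H^1(K)\}\qquad\text{and}\qquad B=H^0(AK).$$
The hyperplane $C$ also appears in \cite{DT} and \cite{N}. By Serre duality, Riemann--Roch and Proposition \ref{generic}(c),
$$\alpha:=\dim\PP(C)=g+s-3,\qquad\beta:=\dim B=g-1-s,\qquad\alpha+\beta=2g-4.$$

We choose linear maps $G_1:C\to C^\infty(K)$ and $G_2:C^\infty(K)\to C^\infty(AK)$ with $\bar\partial G_1(c)=ec$ and $\bar\partial G_2(a)=ea$. The second one exists because $H^1(AK)=0$. For $(t,c,a_0,b_0)\in\CC\times C\times H^0(K)\times B$ the formulas
$$a=a_0-t\,G_1(c),\qquad b=b_0+2t\,G_2(a)$$
define a solution of \eqref{dbar}. For $t=1$ they give a linear isomorphism $C\oplus H^0(K)\oplus B\cong V$. We obtain a polynomial map
$$q(t,c,a_0,b_0)=-\det\phi=a^2+bc\ \in H^0(K^2),$$
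and the formulas show that for $\lambda,\mu\in\CC^*$
\begin{align}
q(\mu^{-1}t,\mu c,a_0,\mu^{-1}b_0)&=q(t,c,a_0,b_0),\label{gauge}\\
q(\lambda t,c,\lambda a_0,\lambda^2b_0)&=\lambda^2q(t,c,a_0,b_0).\label{scale}
\end{align}

Let $Y$ be the quotient of the open set $\{c\neq0\}$ by the action in \eqref{gauge}. It is the total space of the vector bundle
$$\Oo(-1)\ \oplus\ \big(H^0(K)\otimes\Oo\big)\ \oplus\ \big(B\otimes\Oo(-1)\big)$$
over $\PP(C)$, and $q$ descends to a morphism $q:Y\to H^0(K^2)$. Normalizing $t=1$ identifies the open set $\{t\neq0\}$ of $Y$ with the open set $\{c\neq0\}$ of $V$. Hence $\deg h_E=\deg q$.

\begin{proposition}\label{proper}
The set $q^{-1}(0)$ is the zero section of $Y$, and $q$ is proper.
\end{proposition}

\begin{proof}
Consider a point of $Y$ where $q$ vanishes. If $t\neq0$, it gives a nilpotent Higgs field on $E$ with $c\neq0$, which contradicts Proposition \ref{generic}(a). So $t=0$ and $a_0^2+b_0c=0$. By Proposition \ref{generic}(b) we get $a_0=0$, and then $b_0=0$ since $c\neq0$. Properness follows, because $\PP(C)$ is compact and, by \eqref{scale}, $q$ is homogeneous for an action with positive weights on the fibers of $Y$.
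\end{proof}

To compute $\deg q$ we first make these weights equal. We choose coordinates on $C$ and $B$, and write $\gamma\mapsto\gamma^{[2]}$ and $\delta\mapsto\delta^{[2]}$ for the self-maps of $C$ and $B$ that square each coordinate. The map
$$\tilde q(t,\gamma,a_0,\delta)=q(t,\gamma^{[2]},a_0,\delta^{[2]})$$
is invariant under $(t,\gamma,a_0,\delta)\mapsto(\mu^{-2}t,\mu\gamma,a_0,\mu^{-1}\delta)$. So it is defined on the total space of the bundle
$$\Vv=\Oo(-2)\oplus\Oo^{\oplus g}\oplus\Oo(-1)^{\oplus\beta}$$
over $\PP^\alpha$. It is the composite of $q$ with a map $\Vv\to Y$ of degree $2^\alpha2^\beta=2^{2g-4}$.

By \eqref{scale} and Proposition \ref{proper}, $\tilde q$ is quadratic on the fibers of $\Vv$ and vanishes only on the zero section. It therefore induces a morphism
$$\PP(\Vv)\longrightarrow\PP H^0(K^2)$$
between varieties of dimension $3g-4$, where $\PP(\Vv)$ parameterizes lines. The hyperplane class pulls back to $2\zeta$, with $\zeta=c_1(\Oo_{\PP(\Vv)}(1))$. Each line in a fiber of $\Vv$ is mapped two-to-one onto its image, so $\deg\tilde q=2\,(2\zeta)^{3g-4}$. Consequently
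$$\deg h_E=2^{3g-3-(2g-4)}\zeta^{3g-4}=2^{g+1}\zeta^{3g-4}.$$
The number $\zeta^{3g-4}$ is the top Segre class of $\Vv$ \cite[Chapter 3]{F}, that is, the coefficient of $x^\alpha$ in $(1-2x)^{-1}(1-x)^{-\beta}$. Thus
$$\zeta^{3g-4}=\sum_{j=0}^\alpha2^{\alpha-j}\binom{\beta-1+j}{j}=\sum_{i=0}^\alpha\binom{\alpha+\beta}{i}.$$
Indeed, both sums count the binary words of length $\alpha+\beta$ with at least $\beta$ ones. The first sorts them by the position $\beta+j$ of the $\beta$-th one, the second by the number $i$ of zeros. This proves the formula for general $E$.

Now let $q_0\in H^0(K^2)$ be a non-square. A Higgs field with $c=0$ has $-\det\phi=a_0^2$, so the fiber of $-\det$ over $q_0$ is contained in the complete variety $q^{-1}(q_0)$. For the same reason this variety misses the locus $\{t=0,\ b_0=0\}$. Outside that locus $(tc,a_0,b_0\otimes c)$ is an injective morphism from $Y$ to a vector space. Hence $q^{-1}(q_0)$ is finite.

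Finally let $E\in S_s$ be arbitrary. A general fiber of $h_E$ consists of $\deg h_E$ points at which $h_E$ is \'etale. By the implicit function theorem these points persist when the bundle and the point of $H$ are moved slightly. Since $S_s$ is the image of an irreducible family of extensions, $\deg h_E$ is at most the degree for a general member of $S_s$. \qed

\section{Proof of Theorem \ref{higher}}

Since $E$ is general, $W$ is smooth at $E$ and contains all wobbly bundles near $E$. We apply Lemma \ref{conormal} to a universal family on an \'etale neighborhood in $W$. It shows that the nilpotent Higgs fields on $E$, and on all nearby bundles of $W$, lie on the conormal line of $W$. As these bundles are wobbly, the nilpotent fields fill that line. This proves the first assertion. It also shows that near $z=(E,\phi)$ the set $h^{-1}(0)$ is the conormal bundle $\Lambda\subset T^*\M_X(r,d)$ of $W$, which is smooth of dimension $n$.

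Around the smooth fixed point $\Ff$ we choose a polydisc with coordinates that are homogeneous for the $\CC^*$-action, as in \cite[Section 2]{HH}. The symplectic form $\omega$ has weight $1$, so at $\Ff$ it pairs the weights $k$ and $1-k$ perfectly. There are therefore $n$ coordinates $p_i$ of weights $\nu_i>0$, and $n$ coordinates $v_k$ of weights $\leq0$. After multiplying $\phi$ by a large scalar, $z$ lies in the polydisc. Since $\lambda\cdot z$ tends to $\Ff$ as $\lambda\to\infty$, all coordinates of weight $\geq0$ vanish at $z$.

Let $h_1,\dots,h_n$ be homogeneous components of $h$, of weights $d_j>0$. We expand
\begin{equation}\label{expand}
h_j=\sum_Ih_{j,I}(v)\,p^I.
\end{equation}
The coefficient $h_{j,I}$ has weight $d_j-\mathrm{wt}(p^I)$. Hence it is zero if $\mathrm{wt}(p^I)<d_j$, and it depends only on the coordinates of weight $0$ if $\mathrm{wt}(p^I)=d_j$. In particular $h$ vanishes on $\{p=0\}$, so $\Lambda=\{p=0\}$ near $z$.

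The points with $v=0$ tend to $\Ff$ as $\lambda\to0$. Since $\Ff$ is very stable, the weighted homogeneous map $h^+(p)=h(p,0)$ vanishes only at $0$. Its degree is $\prod d_j/\prod\nu_i$, and by \cite[Theorem 1.3]{HH} this number is the multiplicity $m$.

The Higgs field of $\Ff$ is non-zero, for otherwise the only weights would be $0$ and $1$ and we would have $z=\Ff$. By Lemma \ref{weight} some coordinate $v_k$ has weight $-1$. A small change of $v_k(z)$ moves $z$ inside $\Lambda$, preserves the limit $\Ff$, and keeps $E$ in any given Zariski open subset of $W$. So we may assume that $v_k(z)\neq0$.

Next we choose coordinates $(w,y_1,\dots,y_{n-1})$ on $\M_X(r,d)$ centered at $E$, such that $W=\{w=0\}$ and $\phi=dw$ at $E$. We write cotangent vectors as $\tau\,dw+\sum\eta_i\,dy_i$. Then $\Lambda=\{w=0,\ \eta=0\}$, and the submanifold
$$\Sigma=\{y=0,\ \tau=1\}$$
meets $\Lambda$ transversally at $z$. Thus $p_1,\dots,p_n$ are coordinates on $\Sigma$ centered at $z$.

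\begin{proposition}\label{slice}
In these coordinates $h|_\Sigma$ and $w|_\Sigma$ satisfy the hypotheses of Lemma \ref{count}, with $f^+=h^+$.
\end{proposition}

\begin{proof}
On $\Sigma$ we have $v=v(z)+O(p)$, so the claim about $h$ follows from \eqref{expand}. For $w$ it suffices to show that its linear part involves no $p_i$ of weight $1$ and at least one $p_i$ of weight $2$.

Let $\xi$ be the vector field generating the $\CC^*$-action. The form $\theta=\iota_\xi\omega$ has weight $1$ and vanishes at $\Ff$. With a suitable sign convention it restricts to the tautological form $\tau\,dw+\sum\eta_i\,dy_i$ on the cotangent bundle, so $\theta=dw$ at $z$. The coefficient of each $dv_l$ in $\theta$ has positive weight, so it vanishes at $z$. The coefficient $\theta_i$ of $dp_i$ has weight $1-\nu_i$. Recall that only coordinates of negative weight are non-zero at $z$. If $\nu_i=1$, it follows that $\theta_i(z)=\theta_i(\Ff)=0$. If $\nu_i=2$, only the linear terms of $\theta_i$ contribute, and
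$$\theta_i(z)=-\sum_{\mathrm{wt}(v_l)=-1}v_l(z)\ \omega_\Ff(\partial_{v_l},\partial_{p_i}).$$
The pairing between the weights $-1$ and $2$ is perfect and $v_k(z)\neq0$, so one of these numbers is non-zero.
\end{proof}

We now fix a general point $a\in H$. Let $E^t$ be the bundle with coordinates $(w,y)=(t,0)$. For small $t\neq0$ it is very stable, so the fiber of $h_{E^t}$ over $a$ has length $N$. The fiber of $h_E$ over $a$ consists of $\deg h_E$ simple points, and each of them deforms to exactly one simple point of $h_{E^t}^{-1}(a)$.

The other points of $h_{E^t}^{-1}(a)$ tend to infinity as $t\to0$. By homogeneity of $h$, any limit of their directions is a nilpotent direction in $V_E$, hence is $\CC\phi$. So these points can be written uniquely as $\varepsilon^{-1}\cdot\sigma$, where $\varepsilon\neq0$ is small, $\sigma\in\Sigma$ is close to $z$, and
$$h(\sigma)=\varepsilon\cdot a,\qquad w(\sigma)=t.$$
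Conversely every small solution of this system gives such a point. The map $(\sigma,\varepsilon)\mapsto\varepsilon^{-1}\cdot\sigma$ is an open embedding into $\{y=0\}$, so it preserves multiplicities. By Proposition \ref{slice} and Lemma \ref{count} there are $2m$ solutions, all simple. We conclude that $N=\deg h_E+2m$. \qed

\section{Proof of Corollary \ref{cor}}

Let $\Ff'$ be the bundle $L_1\oplus\dots\oplus L_r$ with the Higgs field induced by $\phi$. Its invariant subbundles are the $L_1\oplus\dots\oplus L_i$, which have the same degrees as the subbundles $\ker\phi^i$ of the stable bundle $E$. So $\Ff'$ is stable, and the degeneration of $E$ to its associated graded bundle shows that $\Ff=\Ff'$. By \cite[Theorem 1.2 and Corollary 1.4]{HH} such a fixed point is very stable when $\sum B_i$ is reduced, and the corresponding multiplicity is $\prod\binom ri^{\deg B_i}$. The formula follows from Theorem \ref{higher}.

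We construct the divisors by induction on the rank. In rank $2$ and degree $0$ we start from the divisor $S_{2g-2}$ of \cite{PP}, for which $B_1=0$. Suppose that $r\geq3$ and that $W'\subset\M_X(r-1,0)$ is a divisor of the required kind. Let $E'\in W'$ be general, with nilpotent field $\phi'$ and $L'=\ker\phi'$, and let $L\in\Pic^{1-g}(X)$ be general.

We claim that $L^{-1}\otimes E'$, whose Euler characteristic is zero, has no cohomology. Otherwise there are non-zero maps $u:L\to E'$ and $u':E'\to L\otimes K$. As $L$ is general, $u$ extends to all first-order deformations of $L$, which by Serre duality gives $u'u=0$. Then $uu'$ is a nilpotent Higgs field of rank $1$ on $E'$, hence a multiple of $\phi'$. This is impossible if $r-1\geq3$. If $r-1=2$ it forces $L\cong L'$, as both have degree $1-g$, and this contradicts the generality of $L$.

Consider now the extensions
$$0\longrightarrow L\longrightarrow E\longrightarrow E'\longrightarrow0.$$
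By the claim, the subbundle $L$ extends uniquely to every deformation of $E$. So as $E'\in W'$, $L$ and the extension class vary, $E$ sweeps out an irreducible divisor in the stack of bundles of rank $r$ and degree $1-g$. The bundles that are not stable have codimension at least $(r-1)(g-1)\geq2$ in this stack, so we obtain a divisor $W\subset\M_X(r,1-g)$.

Let $e$ be a $(0,1)$-form representing the extension. The matrix $\phi=\left(\begin{smallmatrix}0&b\\0&\phi'\end{smallmatrix}\right)$ is a Higgs field on $E$ if and only if $\bar\partial b=-e\phi'$. By the claim and Serre duality this equation has a unique solution $b$. The field $\phi$ is nilpotent, and $b_1=b|_{L'}$ is a holomorphic section of $L'^{-1}LK$.

Every section $b_1$ of this line bundle arises from some $e$. Indeed, we extend $b_1$ to a smooth map $b:E'\to L\otimes K$ which is holomorphic near the finitely many points where $\phi'$ drops rank. Then $\bar\partial b$ vanishes on $L'$ and near these points, so it can be written as $-e\phi'$. By stability of $E'$ we have $\deg(L'^{-1}LK)=g-1-\deg L'\geq g$. Hence for general $L$ and $e$ the section $b_1$ is non-zero and $B_1=\mathrm{div}(b_1)$ is a general effective divisor of that degree. It follows that $\phi^{r-1}\neq0$. The divisors $B_2,\dots,B_{r-1}$ are those of $\phi'$, so $\sum B_i$ is reduced.

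If $r$ divides $g-1$, tensoring by a line bundle carries $W$ into $\M_X(r,0)$ and the induction continues. This proves the existence statement. In the first step $\deg B_1=2g-2$ and $B_2=0$, which gives the rank-$3$ degree stated in the introduction. \qed

\begin{thebibliography}{BNR}

\bibitem[BNR]{BNR} A. Beauville, M. S. Narasimhan, S. Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. 398 (1989), 169--179.

\bibitem[BGG]{BGG} S. Bradlow, O. Garc\'ia-Prada, P. Gothen, \emph{Surface group representations and $\mathrm U(p,q)$-Higgs bundles}, J. Differential Geom. 64 (2003), 111--170.

\bibitem[DT]{DT} D. Dinh, J. Teschner, \emph{Classical limit of the geometric Langlands correspondence for $\mathrm{SL}(2,\CC)$}, preprint (2023).

\bibitem[F]{F} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[HH]{HH} T. Hausel, N. Hitchin, \emph{Very stable Higgs bundles, equivariant multiplicity and mirror symmetry}, Invent. Math. 228 (2022), 893--989.

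\bibitem[L]{L} G. Laumon, \emph{Un analogue global du c\^one nilpotent}, Duke Math. J. 57 (1988), 647--671.

\bibitem[N]{N} C. Nollau, \emph{The restricted Hitchin map of wobbly vector bundles}, arXiv:2607.21457.

\bibitem[PP]{PP} S. Pal, C. Pauly, \emph{The wobbly divisors of the moduli space of rank-$2$ vector bundles}, arXiv:1803.11315.

\bibitem[PPN]{PPN} C. Pauly, A. Pe\'on-Nieto, \emph{Very stable bundles and properness of the Hitchin map}, Geom. Dedicata 198 (2019), 143--148.

\bibitem[S]{S} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992), 5--95.

\end{thebibliography}

\end{document}
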